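# Localization of phonons of all polarizations in a two component superlattice with random thicknesses: the index ν = 3 and the N^(−7/6) law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acoustic phonons of all three polarizations and all directions are considered in a superlattice of $2N$ isotropic layers with random thicknesses. All delocalized states are found. They include a mode-converting analogue of the Brewster wave. The low-frequency index $\nu=2$ of the localization length is shown not to be universal. At an explicit angle, backscattering goes through the evanescent longitudinal wave and $\nu=3$, with a coefficient that is calculated exactly. The decay of the Landauer thermal conductance with $N$ is determined under explicit nondegeneracy conditions. For materials which differ mainly in density it is $N^{-7/6}$.

## 1. Introduction

Superlattices attract attention because their vibrational properties can be designed through the sequence of layers. Disorder is one of the proposed ways to stop the flow of heat across the layers, and signs of phonon localization have been seen in disordered GaAs/AlAs samples [1]. A recent review is [2].

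For a single scalar wave the theory is well developed. The localization length diverges at low frequency as $\omega^{-\nu}$ with $\nu=2$ [3,4,5], and large deviation bounds in this regime are available [6]. Phonons in random superlattices were treated in [7]. Sedrakyan and Sedrakyan [8] averaged the Landauer resistance of a shear wave over random thicknesses. They concluded from numerics at normal incidence that $\omega=0$ is the only delocalized state and that $\nu=2$. At oblique incidence a scalar wave can also be delocalized at a Brewster angle [9]. In harmonic chains, $\nu=2$ leads to heat currents of order $N^{-1/2}$ or $N^{-3/2}$, depending on the contacts [10,11].

In a solid, heat is carried by phonons of all directions, and two of the three polarizations are converted into each other at each interface. The closest work is that of Kohler, Papanicolaou and White [12], who studied these coupled waves in a diffusion limit, which retains the terms of order $\omega^2$. Numerical results for superlattices are given in [13]. We know of no complete list of the delocalized states, no calculation beyond that order, and no derivation of the length dependence of the total conductance.

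This article has three aims.

1. We find all delocalized states, at any frequency and any strength of disorder (Theorem 1).
2. We find $\nu$ at all angles except two critical ones (Theorem 2). Between them, the inverse localization length is asymptotic to $a\omega^2+b\omega^3$, with explicit $a$ and $b>0$. The coefficient $a$ can vanish, and then $\nu=3$.
3. We find the decay of the total conductance (Theorem 3). When the angle with $\nu=3$ is present and there is no Brewster angle, it dominates and gives $N^{-7/6}$, whereas $\nu=2$ would give $N^{-3/2}$.

The layers are isotropic harmonic elastic bodies with flat interfaces. Localization means a positive Lyapunov exponent of the transfer matrix.

## 2. Notations and equations of motion in the layers

The materials $j=1,2$ have densities $\rho_j>0$, Lamé constants $\lambda_j,\mu_j>0$ and sound velocities $c_{lj}>c_{tj}$. They alternate along the $x$ axis. The thicknesses are independent, and the total length is not fixed. The thickness $d_j$ has a bounded probability density with compact support, bounded below on some interval. The uniform distribution of [8] is an example.

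Brackets $\langle\cdot\rangle$ denote the average over thicknesses. Frequencies lie below a fixed Debye cutoff $\omega_D$. Positive constants $c,C$ do not depend on $N$ or $\omega$, and $\asymp$ means equality up to such constants. The symbols $O(\omega^\infty)$ and $O(N^{-\infty})$ mean smaller than every power.

Let the wave number along $y$ be $q=\omega p$, and put
$$\xi_j=(c_{lj}^{-2}-p^2)^{1/2},\qquad \eta_j=(c_{tj}^{-2}-p^2)^{1/2},$$
taken nonnegative or positive imaginary. We consider all slownesses $0\le p\le\max_j c_{tj}^{-1}$. Beyond this range neither material has a bulk wave.

The shear wave polarized along $z$ (the SH wave) decouples. The vector $(u_z,\sigma_{xz}/\omega)$ obeys $\partial_xf=\omega A^hf$ with
$$A^h=\begin{pmatrix}0&1/\mu\\-\mu\eta^2&0\end{pmatrix}.$$

For the other two (sagittal) polarizations write $(u_x,\sigma_{xx})=(U,\omega P)\cos qy$ and $(u_y,\sigma_{xy})=(V,\omega S)\sin qy$. The vector $f=(U,V,P,S)$ is continuous at the interfaces. Hooke's law and the equation of motion give $\partial_xf=\omega Af$, where $Af=(H_P,H_S,-H_U,-H_V)$ and
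$$2H=\rho U^2+2pUS+m_tS^2+m_lP^2-2\theta pPV+(\rho-\zeta p^2)V^2, \tag{1}$$
$$m_t=1/\mu,\qquad m_l=1/(\lambda+2\mu),\qquad \theta=1-2\mu m_l,\qquad \zeta=4\mu(1-\mu m_l).$$
The flow preserves $\Omega=dU\wedge dP+dV\wedge dS$. The reflection $R=\mathrm{diag}(-1,1,1,-1)$ preserves $H$ and anticommutes with $A$.

With $g=2\mu p^2-\rho$, the eigenvectors of $A$ with eigenvalue $k$ are
$$\mathbf l(k)=(k,-p,g,-2\mu pk),\quad k=\pm i\xi;\qquad \mathbf t(k)=(-p,k,-2\mu pk,g),\quad k=\pm i\eta. \tag{2}$$
They satisfy $\Omega(\mathbf l(k),\mathbf l(-k))=\Omega(\mathbf t(k),\mathbf t(-k))=-2\rho k$. The eigenspaces of $A^2$ are the $\Omega$-orthogonal planes
$$\Pi^l=\mathrm{span}\{(0,-p,g,0),(1,0,0,-2\mu p)\},\qquad \Pi^t=\mathrm{span}\{(0,1,-2\mu p,0),(-p,0,0,g)\}.$$

Long waves see the effective medium of Backus [14]. Put $d=d_1+d_2$, $\bar d=\langle d\rangle$ and $\phi_j=\langle d_j\rangle/\bar d$. A bar over a material quantity denotes its average with weights $\phi_j$. Then
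$$d_1A_1+d_2A_2=d\bar A+\delta B,\qquad B=A_1-A_2,\qquad \delta=\phi_2d_1-\phi_1d_2. \tag{3}$$
We have $\langle\delta\rangle=0$, and we set $D=\langle\delta^2\rangle$. The contrast is described by the symmetric bilinear form $\Delta(f,f')=\Omega(Bf,f')$, for which $\Delta(f,f)=2(H_1-H_2)(f)$.

From (1),
$$\det\bar A=(\bar\rho\bar m_t-p^2)\big(\bar\rho\bar m_l-(\bar m_l\bar\zeta+\bar\theta^2)p^2\big),\qquad \tfrac12\mathrm{tr}\bar A^2=(\bar m_t\bar\zeta-2\bar\theta)p^2-\bar\rho(\bar m_l+\bar m_t).$$
The determinant vanishes at the critical slownesses $p_l^2=\bar\rho/(\bar\zeta+\bar\theta^2/\bar m_l)$ and $p_t^2=\bar\rho\bar m_t$.

Let $u=(1-\mu m_l)^{1/2}\in(2^{-1/2},1)$. The Cauchy–Schwarz inequality gives $\bar m_t\bar\zeta\ge4\bar u^2>2$, and so $\bar m_t\bar\zeta-2\bar\theta\ge2-4(\overline{u^2}-\bar u^2)>3/2$. Also $\bar m_l<\bar m_t/2$. Hence $p_l<p_t$, and $\mathrm{tr}\bar A^2>0$ for $p\ge p_t$. The spectrum of $\bar A$ is therefore as follows.

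- For $p<p_l$, $\bar H$ is positive definite and the eigenvalues are $\pm i\xi,\pm i\eta$. Here $\xi\ne\eta$. This is clear at $p=0$, and otherwise $\bar A^2$ has the off-diagonal entry $p(\bar m_l+\bar m_t\bar\theta)\neq0$.
- For $p_l<p<p_t$ the eigenvalues are $\pm\kappa,\pm i\eta$ with $\kappa,\eta>0$.
- For $p>p_t$ no eigenvalue is imaginary.
- At $p_l$ and $p_t$ there is a nilpotent block of size two and a nonzero pair of eigenvalues.

## 3. Transfer matrix, its invariant subspaces and the delocalized states

The transfer matrix of a cell is $T=e^{\omega d_2A_2}e^{\omega d_1A_1}$, and that of the film is $M_N=T_N\cdots T_1$. Let $s_1\ge s_2\ge1$ be the two largest singular values of $M_N$, and let $\gamma_i=\lim N^{-1}\ln s_i$. The sagittal localization length is $1/\gamma_2$ cells. The SH wave has matrix $M^h_N$ and exponent $\gamma_h$.

For $\omega>0$, the Zariski closure of the group generated by the matrices $T$ contains all $e^{tA_j}$. So what matters is the Lie algebra $\mathfrak g$ generated by $A_1,A_2$. We use two theorems on bounded independent identically distributed matrices. If their support generates a Zariski dense subgroup of $SL(2,\mathbb R)$, the exponent is positive [15]. If it generates a Zariski dense subgroup of $Sp(4,\mathbb R)$, then $\gamma_1>\gamma_2>0$ [16].

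**Scalar waves.** If $\mu_1\eta_1=\mu_2\eta_2$, the matrices $A^h_j$ are proportional and $\gamma_h=0$. Otherwise they generate $sl(2,\mathbb R)$. At $p=0$ the sagittal problem splits into two such problems. If both impedances $\rho c_l$ and $\rho c_t$ are mismatched, then $\mathfrak g=sl_2\oplus sl_2$. The only alternative is the graph of an automorphism, which would force $\xi_j=\eta_j$.

**Irreducible case.** Call $p$ *regular* if $A_1,A_2$ have no common proper invariant subspace in $\mathbb C^4$. Then $\mathfrak g$ is semisimple and irreducible. It is thus $sp(4,\mathbb R)$ or the spin $3/2$ representation of $sl(2,\mathbb R)$. In both cases $\gamma_2>0$.

It remains to find the common invariant subspaces for $p>0$. Passing to $\Omega$-complements, we need only lines and planes. An invariant plane of $A_j$ is $\Pi^l_j$, $\Pi^t_j$, or the span of some $\mathbf l_j(k_j)$ and $\mathbf t_j(k_j')$.

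**Common planes $\Pi$.** The equality $\Pi_1^l=\Pi_2^t$ requires $g_1=2\mu_2p^2$ and $g_2=2\mu_1p^2$. Adding these gives $\rho_1+\rho_2=0$, which is impossible. The equality $\Pi^l_1=\Pi^l_2$ means $\mu_1=\mu_2$ and $\rho_1=\rho_2$. The transverse wave is then not scattered, and $\gamma_2=0$. We exclude this case from now on.

**Common eigenvectors.** Suppose a common eigenvector $f$ has a nonzero eigenvalue in one material. Then $f$ and $Rf$ span a common plane $\Pi$, which is excluded. So both eigenvalues vanish. By parity under $R$, either $\mathbf t_1(0)=\mathbf t_2(0)$ or $\mathbf l_1(0)=\mathbf l_2(0)$. The first gives the excluded case. The second means $\xi_1=\xi_2=0$ and $\lambda_1=\lambda_2$. There is then a constant solution, and $\gamma_2=0$.

**Other common planes.** Let $L$ be a common plane, with no common eigenvector. Each of the common planes $RL$ and $\bar L$ (the complex conjugate) equals $L$ or meets it only in zero. Since $RL\ne L$, none of $k_j,k_j'$ vanishes. In our range of $p$ at least one of them is imaginary, so $\bar L\ne L$, and then all four are imaginary.

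Thus all four waves propagate, $p<p_l$, and $\mathbb C^4=L\oplus\bar L$. The action on $L$ is irreducible and preserves the flux form $i\Omega(f,\bar f)$.

If this form is indefinite, $\mathfrak g\subset u(1,1)$ projects onto $su(1,1)$, and $\gamma_1=\gamma_2>0$.

If it is definite, the matrices $M_N$ are bounded and $\gamma_1=\gamma_2=0$. This happens exactly when $\mathbf l_j(i\xi_j)$ and $\mathbf t_j(i\eta_j)$ span the same plane for $j=1,2$. Put $Q=\rho/(p^2+\xi\eta)$. By (2), the minors $US$, $VP$, $UP$ of this pair, divided by the minor $UV$, are $iQ\xi$, $-iQ\eta$, $p(Q-2\mu)$. These ratios determine the plane. We have proved the following.

**Theorem 1.** *Let $\omega>0$. Then $\gamma_h=0$ if and only if $\mu_1\eta_1=\mu_2\eta_2$. Also $\gamma_2=0$ if and only if one of the following holds:*

- *(a) $\rho_1=\rho_2$ and $\mu_1=\mu_2$;*
- *(b) $p=0$, and $\rho_1c_{l1}=\rho_2c_{l2}$ or $\rho_1c_{t1}=\rho_2c_{t2}$;*
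- *(c) $\lambda_1=\lambda_2$ and $\xi_1=\xi_2=0$;*
- *(d) $\xi_1,\xi_2>0$, and each of $Q\xi$, $Q\eta$, $Q-2\mu$ is the same in both materials.*

In case (d) the interfaces convert the two waves into each other but reflect nothing. This does occur. Take $(\rho,\lambda,\mu)=(10,5,2)$ and $(10,6,1)$, with $p=1$. Then $(\xi,\eta,Q)=(\frac13,2,6)$ and $(\frac12,3,4)$, and the three quantities are $2,12,2$ in both materials.

## 4. Averaging over the thicknesses

### 4.1 From finite samples to long ones

Let $\hat M$ be the action of $M$ on the five dimensional space $W$ spanned by the bivectors $v\wedge w$ with $\Omega(v,w)=0$. Then $\|\hat M\|=s_1s_2$. Define
$$Z_N=\langle s_2(M_N)^{-1/8}\rangle,\qquad Y_N=\sup\big\langle(\|M_N\|/\|\hat M_N(v\wedge w)\|)^{1/8}\big\rangle ,$$
where the supremum is over real orthonormal pairs with $\Omega(v,w)=0$. Clearly $Z_N\le Y_N$ and $Y_{N+N'}\le Y_NY_{N'}$.

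For regular $p$, any complex $\beta\in W$ and any linear functional $\Phi$, we have, locally uniformly in $p$,
$$\langle|\Phi(\hat M_3\beta)|^{-1/8}\rangle\le C\omega^{-6}(\|\Phi\|\|\beta\|)^{-1/8}. \tag{4}$$
To see this, regard $\Phi(\hat M_3\beta)$ as a function of the six variables $t_i=\omega d_i$ on a fixed cube. The space $W$ is irreducible, so the span of the reachable vectors grows with each layer until it fills $W$. By compactness, the maximum modulus of the function is at least $c\|\Phi\|\|\beta\|$.

In each variable the function is an exponential sum $F$ with five bounded exponents, or a limit of such sums. The Turán–Nazarov inequality [17] gives $\sup_I|F|\le C|E|^{-4}\sup_E|F|$ for any measurable subset $E$ of a fixed interval $I$. So $|F(\omega d_i)|\le\epsilon\sup|F|$ has probability at most $C\epsilon^{1/4}/\omega$. Integrating over one variable after another gives (4). The same bound holds for $M_3$ on $\mathbb C^4$.

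Conditioning on the last $N-3$ cells, we obtain
$$Y_N\le C\omega^{-6}Z_N. \tag{5}$$

This also holds, pointwise in $p$, in the two nonregular cases with $\gamma_2>0$. There $W=W_0\oplus W_1$, of dimensions $1+4$ at $p=0$ and $2+3$ for $u(1,1)$. The space $W_1$ is irreducible, and the invariant form $\beta\wedge\beta$ is definite on $W_0$. So the action on $W_0$ is bounded, and the $W_1$ component of the null vector $v\wedge w$ is bounded below. We can therefore apply (4) on $W_1$.

There are three consequences.

**(A)** On a compact set of $(\omega,p)$ where $\omega>0$ and $\gamma_2>0$, we have $Z_N\le Ce^{-cN}$. Indeed, $Z_N\to0$ at each point, so some $Y_n<1/2$, and this persists nearby.

**(B)** For regular $p$ and small $\omega$, $|N\gamma_2-\langle\ln s_2(M_N)\rangle|\le C\ln(1/\omega)$. By (4) and Jensen's inequality, $\langle\ln\|\hat M_N\beta\|\rangle\ge\langle\ln\|\hat M_N\|\rangle-C\ln(1/\omega)$ for every unit $\beta$. Summing over blocks bounds $N(\gamma_1+\gamma_2)$ from below, and subadditivity bounds it from above. The same argument applies to $N\gamma_1$.

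**(C)** For regular $p$ and small $\omega$, suppose $Z_N\le Ce^{-cN\Gamma}+O(\omega^\infty)$ for $N\le\omega^{-5}$, where $\Gamma\ge c\omega^3$. Then $Z_N\le Ce^{-cN\Gamma}+O(N^{-\infty})$ for all $N$. Indeed, (5) gives $Y_n\le1/2$ for $\omega^{-4}\le n\le3\omega^{-4}$, so $Z_N\le e^{-cN^{1/5}}$ for $N\ge\omega^{-5}$.

### 4.2 A spectral gap and the SH wave

Following [15,18], let $SL(2,\mathbb R)$ act unitarily on $L^2$ of the unit circle by
$$(\pi(h)f)(n)=|h^{-1}n|^{-1}f(h^{-1}n/|h^{-1}n|).$$
Then $(\pi(h)1,1)\ge\|h\|^{-1}$. We use the following fact.

**(G)** If a compact set of matrices preserves no probability measure on the projective line, then every unit $f$ is moved a distance at least $c$ by one of them. The constant is stable under small perturbations of the set. Otherwise a weak limit of the measures $|f|^2dn$ would be invariant.

Assume $c_{t1}\ne c_{t2}$, and put $\epsilon=|\mu_1^2\eta_1^2-\mu_2^2\eta_2^2|$. We claim that
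$$\langle\|M_N^h\|^{-1}\rangle\le e^{-c\omega^2\epsilon^2N}. \tag{6}$$

Let $P_j=\langle\pi(e^{\omega d_jA_j^h})\rangle$, and suppose $\|P_2P_1f\|\ge1-\vartheta^2$ for a unit $f$. For an independent copy $d_1'$ of $d_1$,
$$\langle\|\pi(e^{\omega(d_1-d_1')A_1^h})f-f\|^2\rangle=2(1-\|P_1f\|^2)\le4\vartheta^2 .$$
The density of $d_1-d_1'$ is bounded below near zero. Subadditivity in $t$ then gives $\|\pi(e^{tA^h_1})f-f\|\le C\vartheta(1+|t|/\omega)$. In particular $\|P_1f-f\|\le C\vartheta$, and the same bound follows for $A_2^h$.

For $\epsilon$ bounded below, (G) gives $\vartheta\ge c\omega$. For small $\epsilon$, both flows are rotations with bounded periods. The product of their quarter turns is diagonal, with entries $-(\mu_1\eta_1/\mu_2\eta_2)^{\pm1}$. A power of order $1/\epsilon$ has norm between 2 and 4. Applying (G) to this power and the first rotation group gives $\vartheta\ge c\omega\epsilon$. Hence $\|P_2P_1\|\le1-c\omega^2\epsilon^2$, which proves (6).

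## 5. The localization length at low frequencies

In this section none of (a)–(d) holds and $\omega$ is small. All estimates are locally uniform in $p$. A prime denotes the value after one cell. We use perturbed test functions, as in [19].

### 5.1 Both waves propagate: $p<p_l$

Identify $\mathbb R^4$ with $\mathbb C^2$ by normal modes, so that $\bar A=i\,\mathrm{diag}(\xi,\eta)$. Any generator has the form $z\mapsto Kz+J\bar z$, with $K$ antihermitian and $J$ symmetric. An orthonormal pair with $\Omega(v,w)=0$ is a unitary basis, and matrices act on such pairs by Gram–Schmidt orthogonalization.

The quantity $\sigma(M)=\ln(\|Mv\wedge Mw\|/\|Mv\|)$ is additive along the film. For at least one of four fixed orthonormal vectors $v$ we have $\|Mv\|\ge\|M\|/2$. For this $v$ and any partner $w$,
$$s_2(M)\ge\tfrac12e^{\sigma(M)}. \tag{7}$$

Along the flow of one generator,
$$\dot\sigma=\mathrm{Re}\,w^\dagger J\bar w,\qquad \ddot\sigma=|w^\dagger J\bar w|^2+\mathrm{Re}\big[2(Kw)^\dagger J\bar w-(w^\dagger J\bar w)^2-2(v^\dagger J\bar w)^2\big].$$
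From now on let $K,J$ be the two parts of $B$. By (3), $\langle\sigma(T)\rangle=\omega^2E+O(\omega^3)$. Here $E$ is $\frac D2|w^\dagger J\bar w|^2$ plus the real part of a polynomial in $\bar v,\bar w$ without constant term. Since $\xi,\eta>0$ and $\xi\ne\eta$, the time average of $E$ along $e^{t\bar A}$ is
$$\tfrac D2\big(|J_{11}|^2|w_1|^4+4|J_{12}|^2|w_1w_2|^2+|J_{22}|^2|w_2|^4\big). \tag{8}$$
This is a drift of the kind found by Dorokhov [20].

At $p=0$, (8) is positive because (b) is excluded. For $p>0$ we have $J\neq0$, since otherwise $\gamma_2=0$. So (8) can vanish only where $\psi=|w_1w_2|^2=|v_1v_2|^2$ vanishes.

The function $\psi$ is invariant under $e^{t\bar A}$, so $\langle\psi'-\psi\rangle=\omega^2E_1+O(\omega^3)$ with a polynomial $E_1$. On $\psi=0$ the time average of $E_1$ is $D(|K_{12}|^2+|J_{12}|^2)$. This is positive for $p>0$, since $A_1,A_2$ have no common symplectic plane.

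For small $\epsilon$, the function $E_2=E+\epsilon E_1$ therefore has positive averages over a long fixed time $t_0$, from every starting point. This remains true for nearby $p$. Put
$$f=\bar d^{-1}\int_0^{t_0}(1-t/t_0)\,E_2\circ e^{t\bar A}\,dt .$$
The derivative of $\bar df$ along the flow is the $t_0$-average of $E_2$ minus $E_2$. So $\sigma(T)$ plus the increment of $\epsilon\psi+\omega f$ has size $O(\omega)$ and mean at least $c\omega^2$. Taking a small negative exponential moment and using (7), we get
$$Z_N\le Ce^{-c\omega^2N}. \tag{9}$$

In the other direction, $\langle\|Tz\|^2\rangle\le(1+C\omega^2)\|z\|^2$, so
$$\langle\|M_N\|^2\rangle\le Ce^{C\omega^2N}. \tag{10}$$
By Jensen's inequality, $c\omega^2\le\gamma_2\le\gamma_1\le C\omega^2$.

### 5.2 One wave is evanescent: $p_l<p<p_t$

Choose real $e_\pm$ and complex $e$ with
$$\bar Ae_\pm=\pm\kappa e_\pm,\qquad \bar Ae=i\eta e,\qquad \Omega(e_+,e_-)=1,\qquad \Omega(e,\bar e)=\iota=\pm i .$$
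Define
$$a(p)=\frac D2|\Delta(e,e)|^2,\qquad b(p)=\frac{D^2}{\kappa\bar d}|\Delta(e_+,e)\Delta(e_-,e)|^2,\qquad \Gamma=a\omega^2+b\omega^3. \tag{11}$$
By reflection symmetry, $\Delta(e_+,e)$ and $\Delta(e_-,e)$ can only vanish together. In that case $B$ would preserve the symplectic plane spanned by $e_\pm$, which is excluded. Hence $b>0$.

**Reduction to one channel.** We eliminate the evanescent channel. A related elimination at leading order is made in [21].

Let $N\le\omega^{-5}$. Let $\mathcal G$ be the event that every product of $n\le2/\omega$ consecutive cells is within $\omega^{0.48}$ of $e^{n\omega\bar d\bar A}$. The martingale $\langle T\rangle^{-n}M_n$ has increments $O(\omega)$ in this range. Azuma's inequality gives $\mathrm{Prob}(\mathcal G)=1-O(\omega^\infty)$.

Write the line through $M_ne_+$ as $\ell=e_++ze+\bar z\bar e+we_-$, with $w$ real, and put $X=(z,w)$. The mean flow contracts $X$. So on $\mathcal G$ we have $|X|\le\varrho=\omega^{0.45}$ for all $n\le N$.

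Modulo $\ell$, a real vector $\Omega$-orthogonal to $\ell$ has a unique representative
$$f=ye+\bar y\bar e-\iota(z\bar y-\bar zy)e_- .$$
A cell acts on it by $y'=\alpha y+r\bar y$, with $|\alpha|^2-|r|^2=1$. The generator $\bar A$ gives $\dot y=i\eta y$. The generator $B$ gives $\dot y=\Delta(f,\bar e)/\iota-z\Delta(f,e_-)$, where the last term removes the $e_+$ component. Therefore
$$\begin{aligned}
z'&=z+\omega d(i\eta-\kappa)z+\omega\delta\,(z_0+O(|X|))+O(\omega^2),\\
w'&=w-2\omega d\kappa w+\omega\delta\,O(1)+O(\omega^2),\\
\alpha&=1+i\omega d\eta+\omega\delta\,O(1)+O(\omega^2),\\
r&=\omega\delta\,(r_0+r_1z+O(|X|^2))+O(\omega^2),
\end{aligned}\tag{12}$$
with
$$|z_0|=|\Delta(e_+,e)|,\qquad |r_0|=|\Delta(e,e)|,\qquad |r_1|=2|\Delta(e_-,e)| .$$
All these functions are smooth, and the coefficients of $\omega\delta$ depend only on $X$.

**The average over one cell.** Put $\chi=\bar y/y$ and $\tilde r=r/\alpha$. Then
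$$\chi'=\chi\,\frac{\bar\alpha}{\alpha}\,\frac{1+\overline{\tilde r\chi}}{1+\tilde r\chi}. \tag{13}$$
Fix a real $s$, and put $k_s=s/2-s^2/4$ and $k'_s=s/2+s^2/4$. We have
$$|y'/y|^{-s}=1-k_s|r|^2-s\,\mathrm{Re}(\tilde r\chi)+k'_s\mathrm{Re}(\tilde r^2\chi^2)+O(|r|^3).$$

For $|X|\le\varrho$, write $\approx$ for equality up to $O(\omega^{2.9}(|r_0|+\varrho))$. This error is $O(\omega^{0.35}\Gamma)$, because $\Gamma\asymp\omega^2(|r_0|^2+\omega)$. By (12), $\omega^{-2}\langle\tilde r\rangle$ is smooth and bounded. Let $q(X)$ be its Taylor polynomial of degree two in $X$. Then
$$\langle|y'/y|^{-s}\rangle\approx1+\omega^2\mathcal P,$$
$$\mathcal P=-k_sD|r_0+r_1z|^2+\mathrm{Re}\big[k_s'D(r_0+r_1z)^2\chi^2-s\,q(X)\chi\big].$$

Let $\mathcal L$ be the derivative along the mean flow:
$$\mathcal Lz=(i\eta-\kappa)z,\qquad \mathcal Lw=-2\kappa w,\qquad \mathcal L\chi=-2i\eta\chi .$$
Every nonconstant monomial in $z,\bar z,w,\chi^{\pm1}$ is an eigenfunction with nonzero eigenvalue. So there is a real polynomial $f_1$ with bounded coefficients such that $\bar d\mathcal Lf_1=-k_sD|r_0|^2-\mathcal P$. Taylor's formula gives
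$$\langle f_1'-f_1\rangle=\omega\bar d\mathcal Lf_1+\omega^2\mathcal R(\chi)+O(\omega^2\varrho),$$
where $\mathcal R$ is the second order coefficient at $X=0$.

We need the mean of $\mathcal R$ over the circle $|\chi|=1$, up to $O(|r_0|+\omega)$. At $X=0$ we have $\tilde r=O(\omega|r_0|+\omega^2)$, while $X'=O(\omega)$ does not depend on $\chi$. By (13), the terms of $f_1$ contribute as follows.

- Terms with a factor $r_0$ are negligible.
- A term containing both $X$ and $\chi^m$, $m\ne0$, gives a multiple of $\chi^m$ up to a negligible error. Its mean is zero.
- The term $\mathrm{Re}[s\,q(0)\chi/(-2i\eta\bar d)]$ gives $\mathrm{Re}[s|q(0)|^2/(-2i\eta\bar d)]=0$.
- The term $-k_sD|r_1|^2|z|^2/(2\kappa\bar d)$ gives $-k_sD^2|r_1z_0|^2/(2\kappa\bar d)=-2k_sb$.

Choose $f_2(\chi)$ so that $\bar d\mathcal Lf_2$ cancels the oscillating part of $\mathcal R$, and put $F=\omega f_1+\omega^2f_2$. Then $F'-F=O(\omega^2)$, so its product with $|y'/y|^{-s}-1$ is $\approx0$. Since $D|r_0|^2=2a$,
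$$\langle|y'/y|^{-s}e^{F'-F}\rangle\approx1-2k_s\Gamma .$$
We iterate this, discarding the paths on which $|X|$ exceeds $\varrho$. The result is
$$\langle|y_N/y_0|^{-s}\,1_{\mathcal G}\rangle\le C\exp\big[-(s-s^2/2+o(1))N\Gamma\big]. \tag{14}$$

**Return to $M_N$.** On $\mathcal G$ the line through $M_N^{-1}e_-$ is close to $e_-$, by the same contraction run backwards. Use the lines $e_+$, $M_N^{-1}e_-$ and their $\Omega$-complement at the left end, and their images at the right end. In symplectic bases close to the eigenbasis of $\bar A$,
$$M_N=\mathrm{diag}(\Lambda,h,\Lambda^{-1}),\qquad h\in SL(2,\mathbb R). \tag{15}$$
Up to bounded changes of basis, $h$ is the map $y_0\mapsto y_N$. Comparison with the mean flow on blocks of $1/\omega$ cells gives $\ln|\Lambda|=(\kappa\bar d+o(1))\omega N+O(1)$ and $\ln\|h\|=o(\omega N)+O(1)$. Hence $s_2\asymp\|h\|$.

Apply (14) with $N=\lfloor\omega^{-4}\rfloor$, with $y_0=1$ and $y_0=i$, and with small $s$ of both signs. Jensen's inequality gives $\langle\ln s_2\rangle=(1+o(1))N\Gamma$. Since $N\Gamma\ge c/\omega$, statement (B) gives $\gamma_2=(1+o(1))\Gamma$. Taking $s=1/8$ and using (C), we also get
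$$Z_N\le Ce^{-cN\Gamma}+O(N^{-\infty}). \tag{16}$$

### 5.3 Both waves are evanescent: $p>p_t$

On $\mathcal G$, blocks of $1/\omega$ cells preserve and expand a cone around the unstable plane of $\bar A$. So $s_2\ge ce^{c\omega N}$. By (B) and (C), $\gamma_2\asymp\omega$, and (16) holds with $\omega$ in place of $\Gamma$. Collecting the three cases, we obtain the following.

**Theorem 2.** *Suppose none of (a)–(d) holds. As $\omega\to0$, locally uniformly in $p$,*
$$\gamma_2\asymp\omega^2\quad(p<p_l),\qquad \gamma_2=(1+o(1))\big(a(p)\omega^2+b(p)\omega^3\big)\quad(p_l<p<p_t),\qquad \gamma_2\asymp\omega\quad(p>p_t),$$
*with $a$ and $b>0$ given by (11). In particular, $\nu=3$ at every zero of $a$.*

The case $p=0$ of Theorems 1 and 2 contains the numerical conclusions of [8]. At a zero of $a$, a single fluctuation does not reflect the transverse wave. Reflection needs two fluctuations linked by the evanescent wave. A pair reflects with probability of order $\omega^4$, and each cell has about $1/\omega$ partners.

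### 5.4 The critical slownesses

For the conductance we also need a bound near $p_l$ and $p_t$. At such a point let $n$ be the null vector of $\bar A$, and let $e$ be an eigenvector with eigenvalue $k\ne0$. Assume
$$\Delta(n,n)\,\Delta(n,e)\,\Delta(e,e)\ne0. \tag{17}$$
We show that (9) then holds for all nearby $p$.

**Spanning.** The operator $\mathrm{ad}\,\bar A$ has Jordan blocks of size 1 at $\pm2k$, of size 2 at $\pm k$, and of sizes 3 and 1 at zero. By (17) and reflection symmetry, $B$ is cyclic in every block, except possibly the last. That block is supplied by $\bar A$. So the matrices $e^{-t\bar A}A_je^{t\bar A}$, $0\le t\le\bar d$, span $sp(4,\mathbb R)$. This persists for nearby $p$.

**Smoothing.** Let $M$ be the product of $\lceil1/\omega\rceil$ cells. We construct a measure $\upsilon$ of mass $c>0$ whose right translates $\upsilon e^Y$, for all $\|Y\|\le c\sqrt\omega$, lie below the law of $M$.

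Each thickness density dominates a multiple of a bump $\varphi(t)\propto(t_1^2-(t-t_0)^2)_+^8$. So we may call each layer active with a fixed probability, and draw the active thicknesses from $\varphi$. For the $i$-th layer, of material $j$, put $X_i=e^{-t\bar A}A_je^{t\bar A}$, where $t$ is $\omega$ times the mean position of the layer. Shift each active thickness by $\sqrt\omega\,(X_i,\tau)$, where $\tau\in sp(4,\mathbb R)$ and $\|\tau\|\le\epsilon$.

Let $h_i$ be the distance from an active thickness to the ends of its bump. With probability tending to one, all $h_i\ge\omega^{1/4}$. The shift then changes the logarithm of the joint density by at least
$$-\epsilon\Big\|\sqrt\omega\sum X_i\,\partial_t\ln\varphi(d_i)\Big\|-C\epsilon^2\omega\sum h_i^{-2}.$$
The vector under the norm is centred with bounded variance, and $\omega\sum h_i^{-2}$ has bounded mean. So for small $\epsilon$, with probability at least $3/4$, the density falls by at most a factor 2 for every $\tau$.

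Now consider the map $\tau\mapsto\omega^{-1/2}\ln(M^{-1}M(\tau))$. Its derivative at zero is $\omega\sum_{\rm active}X_i\otimes X_i+o(1)$ in probability. This is uniformly invertible, by spanning and the law of large numbers. Its second derivative is $O(\sqrt\omega)$. Averaging over $\tau$, we see that the law of $M$ dominates a constant times a mixture of normalized Haar measures on balls of radius $c\sqrt\omega$. Halving the radii gives $\upsilon$.

**Gap.** We condition on the motion of a line, in the spirit of [22]. Follow the line $\ell$ through $M_nv$, and let $h\in SL(2,\mathbb R)$ be the induced map on $\ell^\perp/\ell$, where $\perp$ refers to $\Omega$. Then $\|h\|=\max_we^\sigma$.

Take an integer $m\asymp\omega^{-1/2}$. At each block choose $Y_1,Y_2$ of norm at most $c\sqrt\omega$ which annihilate the current $\ell$, and for which $e^{mY_1},e^{mY_2}$ act on $\ell^\perp/\ell$ as the two elementary unipotent matrices.

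With probability $c$, the block can be sampled as $M'e^Y$. Here $M'$ is drawn from the normalized $\upsilon$, and $Y$ is independent and uniform in $\{0,Y_1,Y_2\}$. The sequence of lines does not depend on the choices of $Y$, so these choices stay independent when everything else is fixed.

By (G), every unit vector is moved at least $c/m$ by one of $\pi(e^{Y_i})$. The average of $\pi(e^Y)$ thus has norm at most $1-c\omega$. There are about $\omega N$ blocks, so $\langle\|h\|^{-1}\rangle\le Ce^{-c\omega^2N}$. With (7) this gives (9).

## 6. The Landauer conductance of the superlattice with random thicknesses

Place the film between two half spaces of material 1. The mean thermal conductance per unit area is
$$G_N=\frac1{4\pi^2}\int_0^{\omega_D}\!d\omega\,\omega^2\,\mathcal C(\omega)\int_0^{1/c_{t1}}\!p\,dp\,\langle\mathcal T^h+\mathcal T\rangle .$$
Here $\mathcal C\asymp1$ is the heat capacity of a mode at the fixed temperature. The quantities $\mathcal T^h\le1$ and $\mathcal T\le2$ are the SH and sagittal transmissions. When all channels propagate, the transmission is $\sum_i4/(s_i+s_i^{-1})^2$, with singular values taken in the flux basis.

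We make the following assumptions.

**(N)** The velocities $c_{t1},c_{t2}$ differ. None of (a)–(d) occurs for $p\le1/c_{t1}$. Condition (17) holds at $p_l$ and $p_t$. Every zero $p_*\le1/c_{t1}$ of $a$ satisfies $p_*<1/c_{t1}$ and $\Omega(\mathbf l_1(-i\xi_1),e_-)\ne0$.

By (17), the analytic function $a$ does not vanish near $p_l$ or $p_t$. It therefore has finitely many zeros, each of even order.

**The SH part.** The change to the flux basis has condition number $O(1/\eta_1)$. So $\mathcal T^h\le C/(\eta_1\|M_N^h\|)$, and $1/\eta_1$ is integrable. If there is no Brewster slowness $p_B$ with $\mu_1\eta_1=\mu_2\eta_2$, then (6) bounds the contribution by $CN^{-3/2}$. If there is one, (N) places it inside the interval, $\epsilon\asymp|p-p_B|$, and (6) gives $CN^{-1/2}$.

For the matching lower bound we use the averaged $3\times3$ matrix of [8], which is the mean symmetric square of the cell matrix. At $p_B$ its eigenvalues are $1$ and $\langle e^{\pm2i\omega(\eta_1d_1+\eta_2d_2)}\rangle$. The leading eigenvalue is simple, analytic and at least 1. So it equals $1+O((p-p_B)^2)$ for $\omega_D/2\le\omega\le\omega_D$. For $|p-p_B|\le N^{-1/2}$ this gives $\langle\|M_N^h\|^2\rangle\le C$, and hence $\langle\mathcal T^h\rangle\ge c$.

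**The sagittal part away from the zeros of $a$.** Put $f_1^\pm=\mathbf l_1(\pm i\xi_1)$, $f_2^\pm=\mathbf t_1(\pm i\eta_1)$ and $F_i=\Omega(f_i^-,f_i^+)$. The scattering equation is
$$M_N\Big(f_k^++\sum_jr_{jk}f_j^-\Big)=\sum_jt_{jk}f_j^+ .$$
Pairing it with $M_Nf_i^-$ gives $t=\mathcal M^{-1}\mathrm{diag}(F_1,F_2)$, where $\mathcal M_{ij}=\Omega(M_Nf_i^-,f_j^+)$. Therefore
$$\mathcal T=\sum_{j,k\ \rm propagating}|F_jF_k|\,|(\mathcal M^{-1})_{jk}|^2\le C\|M_N\|^2/|\det\mathcal M|^2. \tag{18}$$

The determinant is a matrix element of $\hat M_N$. Applying (4) at both ends of the film gives, for regular $p$,
$$\langle\mathcal T\rangle\le C\omega^{-12}Z_N. \tag{19}$$
Near the nonregular points both channels propagate, so $\mathcal T\asymp s_2^{-2}$ and (19) holds there too.

Outside small neighbourhoods of the zeros of $a$, Section 5 and (A) give $Z_N\le Ce^{-c\omega^2N}+O(N^{-\infty})$. Use $\mathcal T\le2$ for $\omega\le C(\ln N/N)^{1/2}$, and (19) for larger $\omega$. The contribution is at most $C(\ln N/N)^{3/2}$. It is at least $cN^{-3/2}$, by (10) near $p=0$.

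**The sagittal part near a zero $p_*$.** Frequencies $\omega\ge N^{-1/5}$ contribute $O(N^{-\infty})$, by (16), (19) and (A). For lower frequencies we use (15) on $\mathcal G$.

Let $\alpha_i$ be the expanding component of $f_i^-$ at the left end, and let $\beta_j$ be the contracting component of $f_j^+$ at the right end. Let $v_i^\pm$ be the components in the plane on which $h$ acts. Then
$$\mathcal M_{ij}=\Lambda\alpha_i\beta_j+\Omega(hv_i^-,v_j^+)+O(1/\Lambda),\qquad \det\mathcal M=\Lambda\,\Omega(hv^-,v^+)+O(1),$$
where $v^-=\alpha_1v_2^--\alpha_2v_1^-$ and $v^+=\beta_1v_2^+-\beta_2v_1^+$.

By (N) and reflection symmetry, $|\alpha_1|,|\beta_1|\ge c$. The vector $\alpha_1f_2^--\alpha_2f_1^-$ has no expanding component, so it carries the same flux as $v^-$. This flux is directed to the left and is bounded away from zero. Likewise the flux of $v^+$ is directed to the right.

Bounded real changes of basis turn $v^\pm$ into multiples of the two circular vectors. So $\Omega(hv^-,v^+)$ is comparable to a diagonal entry of $h$ in $SU(1,1)$ form, and its modulus is $\asymp\|h\|$. For large $\omega N$ we also have $|\mathcal M_{11}|\asymp\|M_N\|\asymp|\Lambda|$. Thus (18) gives
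$$\mathcal T\asymp\|h\|^{-2}.$$

Now (14) with $s=1$ gives $\langle\mathcal T\rangle\le Ce^{-cN\Gamma}+O(N^{-\infty})$. This bound is trivial when $\omega N$ is bounded. With $s=-2$ and the Cauchy–Schwarz inequality, (14) gives $\langle\mathcal T\rangle\ge c$ when $N\Gamma\le C$ and $\omega N$ is large. If $a$ has a zero of order $2k$, the contribution is therefore of the order of
$$\int\omega^2d\omega\int dp\;e^{-cN(\omega^2(p-p_*)^{2k}+\omega^3)}\asymp N^{-1-1/(6k)} .$$
It comes from $\omega\sim N^{-1/3}$ and $|p-p_*|\sim N^{-1/(6k)}$. Adding the contributions, we obtain the following.

**Theorem 3.** *Assume (N), and consider slownesses in $[0,1/c_{t1}]$. As $N\to\infty$:*

1. *If there is an SH Brewster slowness, then $G_N\asymp N^{-1/2}$.*
2. *If there is none and $a$ has zeros, of highest order $2k$, then $G_N\asymp N^{-1-1/(6k)}$. For simple zeros of $\Delta(e,e)$ this is $G_N\asymp N^{-7/6}$.*
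3. *Otherwise $cN^{-3/2}\le G_N\le C(\ln N/N)^{3/2}$.*

We have not removed the logarithm in the third case.

**Materials which differ in density.** Take equal Lamé constants and $\rho_1>\rho_2$. Equal stiffness is the approximation used for GaAs/AlAs in [7]. The effective medium is isotropic with density $\bar\rho$, and $\Delta(f,f')=(\rho_1-\rho_2)(UU'+VV')$. Put
$$\varepsilon=\frac{\rho_1-\rho_2}{\bar\rho},\qquad \eta^2=\frac{\bar\rho}{\mu}-p^2,\qquad \kappa^2=p^2-\frac{\bar\rho}{\lambda+2\mu}.$$
Substituting (2) into (11) gives, for $p_l<p<p_t$,
$$\gamma_2=(1+o(1))\left[\frac{D\varepsilon^2(p^2-\eta^2)^2}{8\eta^2}\,\omega^2+\frac{D^2\varepsilon^4p^4(\kappa^2+\eta^2)^2}{16\,\bar d\,\kappa^3\eta^2}\,\omega^3\right]. \tag{20}$$
The amplitude $\Delta(e,e)$ has one simple zero, at $p_*^2=\bar\rho/2\mu$. This is a transverse wave at $45^\circ$ to the layers. It lies between $p_l$ and $p_t$ because $\lambda>0$, and $p_*<1/c_{t1}$.

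The other conditions are checked directly.

- The velocities differ, there is no SH Brewster slowness, and (a)–(c) fail.
- Case (d) requires $\xi_1/\eta_1=\xi_2/\eta_2$, which fails for $p>0$.
- Up to nonzero factors, the three numbers in (17) are $p^2,\ p\eta,\ p^2-\eta^2$ at $p_l$, and $p^2,\ p\kappa,\ p^2+\kappa^2$ at $p_t$. None vanishes.
- The quantity $\Omega(\mathbf l_1(-i\xi_1),e_-)$ is proportional to $\kappa\rho_1-i\xi_1\bar\rho$, whose real part is positive.

These conditions survive small changes of the elastic constants. So does the simple zero, because $\Delta(e,e)$ is real when the phase of $e$ is fixed by $Re=-\bar e$. Hence, for any $\rho_1>\rho_2$ and sufficiently close elastic constants, every phonon with $\omega>0$ is localized, the index is $\nu=3$ at one angle near $45^\circ$, and
$$G_N\asymp N^{-7/6}.$$

## References

[1] M. N. Luckyanova et al., Sci. Adv. **4**, eaat9460 (2018).

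[2] T. Maranets, H. Cui, M. Nasiri, E. Doe, Y. Wang, arXiv:2609.36270.

[3] H. Matsuda, K. Ishii, Prog. Theor. Phys. Suppl. **45**, 56 (1970).

[4] P. Sheng, B. White, Z.-Q. Zhang, G. Papanicolaou, Phys. Rev. B **34**, 4757 (1986).

[5] L. Pastur, A. Figotin, *Spectra of Random and Almost-Periodic Operators*, Springer (1992).

[6] L. Li, W. Wang, S. Zhang, arXiv:2601.08796.

[7] N. Nishiguchi, S. Tamura, F. Nori, Phys. Rev. B **48**, 2515 (1993).

[8] D. G. Sedrakyan, A. G. Sedrakyan, arXiv:cond-mat/9810329.

[9] J. E. Sipe, P. Sheng, B. S. White, M. H. Cohen, Phys. Rev. Lett. **60**, 108 (1988).

[10] R. J. Rubin, W. L. Greer, J. Math. Phys. **12**, 1686 (1971).

[11] O. Ajanki, F. Huveneers, Commun. Math. Phys. **301**, 841 (2011).

[12] W. Kohler, G. Papanicolaou, B. White, Wave Motion **23**, 1 and 181 (1996).

[13] T. Yoshihiro, N. Nishiguchi, Phys. Rev. B **100**, 235441 (2019).

[14] G. E. Backus, J. Geophys. Res. **67**, 4427 (1962).

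[15] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963).

[16] I. Ya. Goldsheid, G. A. Margulis, Russian Math. Surveys **44**:5, 11 (1989).

[17] F. L. Nazarov, St. Petersburg Math. J. **5**, 663 (1994).

[18] C. Shubin, R. Vakilian, T. Wolff, Geom. Funct. Anal. **8**, 932 (1998).

[19] J.-P. Fouque, J. Garnier, G. Papanicolaou, K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media*, Springer (2007).

[20] O. N. Dorokhov, JETP Lett. **36**, 318 (1982).

[21] C. Sadel, B. Virág, Commun. Math. Phys. **343**, 881 (2016).

[22] F. Ledrappier, in *Lyapunov Exponents*, Lecture Notes in Math. **1186**, 56 (1986).
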